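\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\title{The Range of Classification by the Bivariant Cuntz Semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Cs}{C$^*$}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\begin{abstract}
We determine which simple separable \Cs-algebras are classified by the bivariant Cuntz semigroup of Bosa, Tornetta and Zacharias. Such an algebra $A$ is determined up to stable isomorphism by its $WW$-equivalence class if and only if its central sequence algebra $F(A)$ is finite. Otherwise $A$ is strictly $WW$-equivalent to continuum many algebras with pairwise different K-theory. Finiteness of $F(A)$ is sufficient for all separable \Cs-algebras, which extends the known theorem for unital stably finite ones. Classification holds for every simple unital algebra that is not purely infinite, and for some purely infinite ones. It fails for the Razak--Jacelon algebra and for every exact purely infinite simple algebra.
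\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Cuntz semigroup \cite{cuntz} records how the positive elements of a \Cs-algebra compare with each other. It became a tool for classification when Toms used it to separate simple nuclear \Cs-algebras with the same K-theory and traces \cite{toms}. Guided by the role of KK-theory in the Kirchberg--Phillips theorem, Bosa, Tornetta and Zacharias \cite{btz} extended it to a bivariant theory $WW(A,B)$. Its elements are Cuntz classes of order zero maps $A\otimes K\to B\otimes K$, and composition provides a product. Two algebras are $WW$-equivalent if there is an invertible element in $WW(A,B)$. The equivalence is strict if this element and its inverse come from maps between $A$ and $B$ themselves.

The main theorem of \cite{btz} (see also \cite{tornetta}) states that two separable, unital and stably finite \Cs-algebras are isomorphic if and only if they are strictly $WW$-equivalent. The proof uses only that both algebras are unital and finite. Some hypothesis is needed, since it is also observed in \cite{btz} that all Kirchberg algebras are $WW$-equivalent. This leaves open what happens without a unit, without finiteness or without strictness. We know of no later extension of the theorem.

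The purpose of this paper is to find the exact range of this classification among simple algebras. The answer is given by Kirchberg's central sequence algebra $F(A)$ \cite{kirchberg}, which is unital even when $A$ is not. Call a separable \Cs-algebra $A$ \emph{$WW$-rigid} if every separable \Cs-algebra that is $WW$-equivalent to $A$ is stably isomorphic to $A$. Our main result, Theorem \ref{thm:main}, is that
\begin{center}
\emph{a simple separable \Cs-algebra $A$ is $WW$-rigid if and only if $F(A)$ is finite.}
\end{center}
No unit, exactness or regularity is assumed. When $F(A)$ is infinite, we construct continuum many simple algebras that are strictly $WW$-equivalent to $A$ and have pairwise different $K_0$-groups. When $F(A)$ is finite, every invertible element of $WW(A,B)$ lifts to a stable isomorphism, uniquely up to approximate unitary equivalence. This half does not need simplicity, and its strict form contains the theorem of \cite{btz} (Theorem \ref{thm:classification}).

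The criterion differs from stable finiteness in both directions. On the one hand, every simple unital separable \Cs-algebra that is not purely infinite is $WW$-rigid. This includes the infinite algebras of R{\o}rdam \cite{rordam03} and of Ma and Zheng \cite{mz}. Exact purely infinite simple algebras are never $WW$-rigid, but we construct a non-exact one that is. On the other hand, Nawata \cite{nawata} showed that $F(\mathcal W)$ is infinite for the Razak--Jacelon algebra $\mathcal W$. It follows that the theorem of \cite{btz} becomes false if the unit is dropped, even for simple nuclear stably finite algebras.

For non-simple algebras we obtain a sufficient condition and an obstruction, but no characterization. Example \ref{ex:nonsimple} shows that finiteness of $F(A)$ is no longer necessary there.

The positive half follows the scheme of \cite{btz}: order zero maps are replaced by $*$-homomorphisms, and Elliott's intertwining argument is applied. For the negative half we adjoin to $A$ an infinite sum of null-homotopic $*$-homomorphisms with shrinking supports. This resembles the way K-theory is changed by modifying a minimal dynamical system along a small invariant set, as in \cite{dps}. The construction uses excision of pure states \cite{aap} and a variant of the averaging technique of Kishimoto, Ozawa and Sakai \cite{kos}. The rigid purely infinite example uses Wassermann's property (T) method \cite{wassermann}. Propagating an estimate along a chain of finite-dimensional representations, as we do there, is also an ingredient of the recent solution of Kirchberg's embedding problem \cite{openai}.

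\subsection*{Outline of the paper}
\textbf{Section 2} collects definitions and basic facts on order zero maps and central sequences. In \textbf{Section 3} we lift invertible elements when $F(A)$ is finite. In \textbf{Section 4} we use a proper isometry in $F(A)$ to build equivalences that change K-theory. In \textbf{Section 5} we decide whether $F(A)$ is finite for several classes of algebras. The classification results are assembled in \textbf{Section 6}.

\subsection*{Notation}
The letters $A$ and $B$ always denote separable \Cs-algebras, and ideals are closed and two-sided.
\begin{enumerate}[align=parleft]
\item[$K$] The compact operators on $\ell^2$.
\item[$E^+$] The \Cs-algebra $E$ with a new unit adjoined.
\item[$E_\infty$] The sequence algebra $\ell^\infty(E)/c_0(E)$, which contains $E$.
\item[$E_d$] For a positive contraction $d\in E$, the hereditary subalgebra $\{s\in E\mid ds=s=sd\}$.
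\item[$\chi_S$] The characteristic function of the set $S$.
\end{enumerate}

\section{Definitions and Properties}

\subsection{Order zero maps}
Order zero maps are always completely positive and contractive. By \cite{wz}, such a map $\beta:A\to B$ can be written uniquely as $\beta=h_\beta\pi_\beta$, where $\pi_\beta:A\to B^{**}$ is a $*$-homomorphism and $h_\beta\in B^{**}$ is a positive contraction that commutes with $\pi_\beta(A)$ and has the same support projection as $\pi_\beta$. In particular $\ker\beta=\ker\pi_\beta$ is an ideal. For $f\in C_0((0,1])$, the map $f(\beta):=f(h_\beta)\pi_\beta$ takes values in $B$.

Following \cite{btz}, write $\gamma\precsim\beta$ if there is a sequence $(b_n)$ in $B$, not necessarily bounded, with $b_n^*\beta(a)b_n\to\gamma(a)$ for all $a\in A$. This relation is transitive and is preserved by point-norm limits in $\gamma$. Write $\gamma\sim\beta$ if $\gamma\precsim\beta\precsim\gamma$.

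\begin{definition}
Order zero maps $\phi:A\to B$ and $\psi:B\to A$ form an \emph{inverse pair} if $\psi\phi\sim\id_A$ and $\phi\psi\sim\id_B$.
\end{definition}

In the language of \cite{btz}, the invertible elements of $WW(A,B)$ are the classes $[\phi]$ coming from inverse pairs between $A\otimes K$ and $B\otimes K$. The strictly invertible ones are the classes $[\phi\otimes\id_K]$ coming from inverse pairs between $A$ and $B$.

The first lemma is well known; compare \cite[Section 3]{gabe}.

\begin{lemma}\label{lem:intertwine}
Let $\alpha,\beta:A\to E$ be $*$-homomorphisms and let $c\in E$. If $\norm c\le1$ and $c^*\beta(\cdot)c=\alpha$, then
\begin{equation}\label{eq:intertwine}
\beta(a)c=c\alpha(a)\quad\text{and}\quad c^*c\,\alpha(a)=\alpha(a)
\end{equation}
for all $a\in A$. Conversely, for any $c$, if \eqref{eq:intertwine} holds on a self-adjoint generating set of $A$, then $c^*\beta(\cdot)c=\alpha$.
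\end{lemma}
\begin{proof}
For $x=\beta(a)c-c\alpha(a)$ one computes $x^*x=-\alpha(a)^*(1-c^*c)\alpha(a)\le0$, so both sides vanish. For the converse, note that the elements satisfying \eqref{eq:intertwine} form a closed subalgebra.
\end{proof}

\begin{definition}
An order zero map $\beta:A\to B$ \emph{has a gap} if, for every $a\in A$, $\norm{\chi_{(0,\delta)}(h_\beta)\pi_\beta(a)}\to0$ as $\delta\to0$.
\end{definition}

The norm in this definition is the supremum of $\norm{f(\beta)(a)}$ over all $f\in C_c((0,\delta))$ with $0\le f\le1$.

\begin{lemma}\label{lem:oz}
Let $\beta,\gamma:A\to B$ be order zero maps.
\begin{enumerate}[\rm(i)]
\item $f(\beta)\precsim\beta$ for every positive contraction $f\in C_0((0,1])$.
\item If $\gamma\precsim\beta$, there are contractions $c_n\in B$ and numbers $\delta_n\in(0,1)$ such that $\chi_{[\delta_n,1]}(h_\beta)c_n=c_n$ and $c_n^*\pi_\beta(a)c_n\to\gamma(a)$ for all $a\in A$.
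\item If $\beta$ has a gap, then $\pi_\beta(A)\subset B$ and $\beta\sim\pi_\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\beta=h\pi$, and let $e$ run through an approximate unit of $A$.

(i) Approximate $f$ uniformly by functions $tg(t)^2$ with $0\le g\in C_c((0,1])$, and conjugate $\beta$ by $g(h)\pi(e)\in B$.

(ii) Given a finite set $F\subset A$ and $\eps>0$, choose $e$ with $\norm{eae-a}<\eps$ for $a\in F$. Then choose $b$ such that $b^*\beta(\cdot)b$ is within $\eps$ of $\gamma$ on $eFe\cup\{e^2\}$. The element $c=(h-\delta)_+^{1/2}\pi(e)b\in B$ satisfies $\norm c^2\le1+\eps$. For small $\delta$ it also satisfies $\norm{c^*\pi(a)c-\gamma(a)}<3\eps$ for $a\in F$. It remains to rescale $c$.

(iii) With $f_n(t)=\min(1,nt)$ we have $f_n(\beta)\to\pi$ in point-norm, so $\pi(A)\subset B$ and $\pi\precsim\beta$. Conjugating $\pi$ by $\beta(e)^{1/2}$ gives $\beta\precsim\pi$.
\end{proof}

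\begin{lemma}\label{lem:ideals}
Let $(\phi,\psi)$ be an inverse pair between $A$ and $B$. Then $I\mapsto\psi^{-1}(I)$ is an isomorphism between the ideal lattices, with inverse $J\mapsto\phi^{-1}(J)$. In particular $\phi$ and $\psi$ are injective, and their ranges lie in no proper ideal. For corresponding ideals $I$ and $J$, the two maps induce inverse pairs between $I$ and $J$ and between $A/I$ and $B/J$.
\end{lemma}
\begin{proof}
The preimage of an ideal under an order zero map is the kernel of an order zero map. Hence it is an ideal, and it depends only on the Cuntz class of the map. This gives the lattice isomorphism. Cuntz comparison passes to quotients, and it passes to an ideal after multiplying the witnesses by an approximate unit of that ideal.
\end{proof}

\subsection{Central isometries}
Let $A_{\mathcal U}$ be the ultrapower of $A$ along a free ultrafilter. Kirchberg's algebra is
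$$F(A)=(A_{\mathcal U}\cap A')/\{x\in A_{\mathcal U}\mid xA=Ax=0\}.$$
It is unital, and $F(A\otimes K)\cong F(A)$ \cite[Section 1]{kirchberg}. As usual, a unital \Cs-algebra is finite if all its isometries are unitary, and infinite otherwise.

\begin{definition}
A \emph{central isometry} of $A$ is a sequence $v=(v_n)$ of contractions in $A^+$ with $[v_n,a]\to0$ and $v_n^*v_na\to a$ for all $a\in A$. Its \emph{defect} is $q=(q_n)$, where $q_n=1-v_nv_n^*$. We call $v$ \emph{proper} if $q_na\not\to0$ for some $a\in A$. Given an ideal $P\ne A$, the defect is \emph{faithful on $A/P$} if $\norm{q_na+P}\to\norm{a+P}$ for all $a\in A$.
\end{definition}

Multiplying by an approximate unit, we may always take $v_n\in A$. By lifting and passing to subsequences, $F(A)$ is infinite if and only if $A$ has a proper central isometry. By Lemma \ref{lem:intertwine}, contractions $v_n$ form a central isometry as soon as $v_n^*av_n\to a$ for all $a$.

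We regard $v$ and $q$ as elements of $(A^+)_\infty\cap A'$. Modulo the annihilator of $A$, the element $v$ is an isometry and the elements $v^iqv^{*j}$, $i,j\ge0$, are matrix units. In particular $a\mapsto qa$ is a $*$-homomorphism.

\begin{lemma}\label{lem:faithful}
If $A$ is simple and $F(A)$ is infinite, then $A$ has a central isometry whose defect is faithful on $A$.
\end{lemma}
\begin{proof}
After passing to a subsequence, a proper central isometry satisfies $\inf_n\norm{q_na_0}>0$ for some $a_0$. For every free ultrafilter $\mathcal U$, the $*$-homomorphism $a\mapsto(q_na)\in A_{\mathcal U}$ is then non-zero, hence isometric.
\end{proof}

\section{Lifting Invertible Elements}

We begin with the order zero maps that represent the identity.

\begin{proposition}\label{prop:identity}
Suppose that $F(A)$ is finite, and let $\theta:A\to A$ be an order zero map with $\theta\sim\id_A$. Then $\theta$ has a gap, and there is a contraction $c\in A_\infty$ such that
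$$c^*\pi_\theta(a)c=a\quad\text{and}\quad cac^*=\pi_\theta(a)\qquad\text{for all }a\in A.$$
If moreover $A$ is stable, or has stable rank one, or is unital and finite, then $\pi_\theta$ is approximately unitarily equivalent to $\id_A$.
\end{proposition}
\begin{proof}
Write $\theta=h\pi$. Apply Lemma \ref{lem:oz}(ii) to $\id_A\precsim\theta$ to obtain $c_n$ and $\delta_n$, and put $c=(c_n)$.

Suppose that $\theta$ has no gap. Then there are a contraction $a_0\in A$, a number $\eps>0$ and functions $k_n\in C_c((0,\delta_n))$ with $0\le k_n\le1$ such that $r_n:=k_n(h)\pi(a_0)\in A$ has norm greater than $\eps$. Fix a positive contraction $e\in A$ with $\norm{ea_0-a_0}<\eps/2$, so that $\norm{\pi(e)r_n}>\eps/2$. Choose positive contractions $f_n\in C_0((0,1])$ equal to $1$ on $[\delta_n,1]$ and on the support of $k_n$. Since $f_n(\theta)\precsim\theta\precsim\id_A$, Lemma \ref{lem:oz}(ii) and a diagonal argument give contractions $d_n\in A$ with
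$$\norm{d_n^*ad_n-f_n(h)\pi(a)}\to0\qquad\text{for all }a\in A.$$

Put $v_n=d_nc_n$ and $u_n=d_nr_n$. As $f_n(h)c_n=c_n$, we have $v_n^*av_n\to a$. Thus $(v_n)$ is a central isometry, and $v_nv_n^*e\to e$ by finiteness of $F(A)$. Moreover $c_n^*\pi(e)r_n=0$, because $\chi_{[\delta_n,1]}k_n=0$. Hence $v_n^*eu_n\to0$, and therefore $eu_n\to0$. But $\norm{u_n^*e^2u_n-r_n^*\pi(e^2)r_n}\to0$, which contradicts $\norm{\pi(e)r_n}>\eps/2$.

So $\theta$ has a gap, and $\pi:A\to A$ satisfies $\pi\precsim\id_A$. Choose a contraction $d\in A_\infty$ with $d^*ad=\pi(a)$ for all $a$. Then $dc$ is a central isometry, so $a=(dc)a(dc)^*$ by finiteness. Consequently
$$\pi(a)=d^*ad=d^*d\,(cac^*)\,d^*d.$$
By Lemma \ref{lem:intertwine}, $cac^*=\pi(a)cc^*=cc^*\pi(a)$, and $d^*d$ acts as a unit on $\pi(A)$. Hence $\pi(a)=cac^*$.

In each of the three listed cases we may perturb the $c_n$, for large $n$, to invertible elements of $A^+$ without changing $cac^*$. For stable rank one this is the definition. In a stable algebra every element is a limit of products of two nilpotents, since $xe\otimes e_{11}=(x\otimes e_{12})(e\otimes e_{21})$. If $A$ is unital and finite, then $c_n^*c_n\to1_A$ makes $c_n$ invertible in $A$, and we add $1-1_A$. Now write $c_n=w_n|c_n|$ with $w_n$ unitary. Since $|c_n|a\to a$, we obtain $w_naw_n^*\to\pi(a)$.
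\end{proof}

\begin{proposition}\label{prop:pair}
Let $(\phi,\psi)$ be an inverse pair between $A$ and $B$, and suppose that $F(A)$ is finite. Then $\phi$ and $\psi$ have gaps, $(\pi_\phi,\pi_\psi)$ is an inverse pair, and $F(B)$ is finite.
\end{proposition}
\begin{proof}
Let $\theta=\psi\phi$, and extend $\pi_\psi$ normally to $B^{**}$. Then $\pi_\theta=\pi_\psi\pi_\phi$, and $h_\theta$ is the product of the commuting positive contractions $h_\psi$ and $\pi_\psi(h_\phi)$. By Proposition \ref{prop:identity},
$$m(a,\delta):=\norm{\chi_{(0,\delta)}(h_\theta)\pi_\theta(a)}\to0\qquad\text{as }\delta\to0.$$
The map $\pi_\psi$ is isometric on $B$ by Lemma \ref{lem:ideals}, and $h_\theta\le\pi_\psi(h_\phi)$. So, for $f\in C_c((0,\delta))$ with $0\le f\le1$,
$$\norm{f(\phi)(a)}=\norm{f(\pi_\psi(h_\phi))\pi_\theta(a)}\le m(a,\delta).$$
Thus $\phi$ has a gap. Similarly, $h_\theta\le h_\psi$ gives $\norm{\chi_{(0,\delta)}(h_\psi)\pi_\psi(b)}\le m(a,\delta)$ for $b=\pi_\phi(a)$. The elements $b\in B$ for which the left-hand side tends to $0$ form an ideal. It contains $\pi_\phi(A)$, hence $\phi(A)$, and so it equals $B$. Thus $\psi$ has a gap. By Lemma \ref{lem:oz}(iii), $\phi\psi\sim\pi_\phi\psi\sim\pi_\phi\pi_\psi$, and likewise in the other order.

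We may now assume that $\phi$ and $\psi$ are $*$-homomorphisms. Take $c$ for $\theta$ as in Proposition \ref{prop:identity}. Let $v$ be a central isometry of $B$ with defect $q$, and put $u=c^*\psi(v)c$. Then $u^*au=c^*\psi(v^*\phi(a)v)c=a$, so $u$ is a central isometry of $A$. By finiteness,
$$0=a-uau^*=c^*\psi(q\phi(a))c.$$
For $a\ge0$ this gives $\psi(q\phi(a))cc^*=0$. As $\theta(a)cc^*=\theta(a)$, we get $\psi(q\phi(a))=0$, and hence $q\phi(a)=0$. The ideal $\{b\in B\mid qb=0\}$ therefore contains $\phi(A)$, and so $v$ is not proper.
\end{proof}

\begin{theorem}\label{thm:lift}
Let $(\phi,\psi)$ be an inverse pair between $A$ and $B$, with $F(A)$ finite. Suppose that $A$ and $B$ are both stable, or that both have stable rank one, or that $A$ is unital and finite. Then $\phi$ is Cuntz equivalent to an isomorphism $A\to B$, which is unique up to approximate unitary equivalence.
\end{theorem}
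\begin{proof}
By Proposition \ref{prop:pair}, $F(B)$ is finite and we may take $\phi$ and $\psi$ to be $*$-homomorphisms. By Proposition \ref{prop:identity}, $\psi\phi$ is approximately inner. If $A$ is unital and finite, this gives $\psi(\phi(1))=1$. As $\psi$ is injective, $B$ is then unital and embeds unitally in $A$, so it is finite. In all three cases Proposition \ref{prop:identity} now shows that $\phi\psi$ is approximately inner as well.

Elliott's intertwining argument \cite[Corollary 2.3.4]{rordam02} says that, when both compositions are approximately inner, $\phi$ is approximately unitarily equivalent to an isomorphism. Approximate unitary equivalence implies Cuntz equivalence. For uniqueness, apply Proposition \ref{prop:identity} to $\alpha^{-1}\beta$, where $\alpha\sim\beta$ are isomorphisms.
\end{proof}

\section{Equivalences that Change K-Theory}

Throughout this section we fix an ideal $P\neq A$ and a central isometry $(v_n)\subset A$ whose defect is faithful on $A/P$. For simple algebras, $P=0$.

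\subsection{Three local constructions}
Call a hereditary subalgebra $H\subset A$ \emph{large} if $H\not\subset P$. A large $H$ contains a positive contraction $h$ with $\norm{h+P}=1$. For any such $h$ and any $\eta>0$, the element $d=\min(1,(1+\eta)h)$ is within $\eta$ of $h$, and $A_d$ is large.

\begin{lemma}\label{lem:defect}
Let $H\subset A$ be large.
\begin{enumerate}[\rm(i)]
\item For every finite set $F\subset A$ and $\delta>0$, there are a contraction $x\in A$ and a positive contraction $d\in H$ such that $A_d$ is large and the elements $x^*d$, $[x,a]$ and $x^*xa-a$, for $a\in F$, have norm less than $\delta$.
\item For every finite set $I$ there are contractions $r_i\in H$, $i\in I\sqcup\{0\}$, such that $r_0\ge0$, $A_{r_0}$ is large and $r_i^*r_j=\delta_{ij}r_0^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a positive contraction $h\in H$ with $\norm{h+P}=1$.

(i) The positive contractions $t_n=hq_nh\in H$ satisfy $\norm{t_n+P}\to1$. Let $f:[0,1]\to[0,1]$ be continuous, zero on $[0,1-2\eta]$ and one on $[1-\eta,1]$. For large $n$ and $d=f(t_n)$, the algebra $A_d$ is large. Also $\norm{d(1-t_n)d}\le2\eta$, and $1-t_n=(1-h^2)+hv_nv_n^*h$. Hence $(1-h)d$ and $v_n^*hd$ have norm at most $\sqrt{2\eta}$, and $\norm{v_n^*d}\le2\sqrt{2\eta}$. Take $x=v_n$, with $\eta$ small and $n$ large.

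(ii) The formula $f\otimes e_{ij}\mapsto v^iqv^{*j}f(h)$, $0\le i,j\le|I|$, defines a $*$-homomorphism $C_0((0,1])\otimes M_{|I|+1}\to H_\infty$. Cones over matrix algebras are projective \cite{loring}, so it lifts to a sequence of $*$-homomorphisms into $H$. One of these, say $\rho$, satisfies $\norm{\rho(\id_{(0,1]}\otimes e_{00})+P}>1/2$. Take $r_i=\rho(f\otimes e_{i0})$ with $f(t)=\min(1,2t)$.
\end{proof}

The next lemma extends the elements of a small hereditary subalgebra to approximately central elements. It is important that this works in every algebra containing $A$.

\begin{lemma}\label{lem:average}
Let $H\subset A$ be large, let $F\subset A$ be finite and let $\delta>0$. There are $g_1,\dots,g_m\in A^+$ and a positive contraction $d\in H$, with $A_d$ large, that have the following property. For every \Cs-algebra $E\supset A$, the map $\Theta(s)=\sum_pg_psg_p^*$ satisfies
$$\norm{\Theta(s)}\le1,\qquad\norm{[\Theta(s),a]}\le\delta,\qquad\norm{\Theta(s)s'-ss'}\le\delta$$
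for all contractions $s,s'\in E_d$ and all $a\in F$.
\end{lemma}
\begin{proof}
We may assume that $F$ is a self-adjoint set of contractions. Choose a positive contraction $h\in H$ and a pure state $\omega$ with $\omega(P)=0$ and $\omega(h)=1$. Let $(\pi,\HH,\xi)$ be its GNS representation, extended to $A^+$. Put $V_{-1}=0$, $V_0=\CC\xi$ and $V_{l+1}=V_l+\operatorname{span}\pi(F)V_l$ for $l\geq0$. Fix an integer $L>8/\delta$. Let $k$ be the operator that equals $1-l/L$ on $V_l\ominus V_{l-1}$ for $0\le l\le L$, and vanishes on $V_L^\perp$. The operators in $\pi(F)$ are block tridiagonal for this filtration, so $\norm{[k,\pi(a)]}\le2/L$ for $a\in F$.

Choose $z_1=1,z_2,\dots,z_m\in A^+$ such that the vectors $\pi(z_p)\xi$ form an orthonormal basis of $V_L$ consisting of eigenvectors of $k$. Let $Z$ be the row $(z_1,\dots,z_m)$. Regard $k$, and the compression $\hat a$ of $\pi(a)$ to $V_L$, as scalar matrices. Since $k$ is supported on $V_{L-1}$, every entry $g$ of the row $aZk-Z\hat ak$, for $a\in F$, satisfies $\omega(g^*g)=0$. Also $\omega(z_p^*z_{p'})=\delta_{pp'}$.

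By excision \cite[Proposition 2.2]{aap}, there are positive contractions $d\in\overline{hAh}$ with $\omega(d)=1$ for which $\norm{dgd-\omega(g)d^2}$ is arbitrarily small for $g$ in a given finite set. After a small perturbation, $A_d$ is large. We can therefore make
$$(aZk-Z\hat ak)(1_m\otimes d)\quad(a\in F)\qquad\text{and}\qquad(1_m\otimes d)(Z^*Z-1)(1_m\otimes d)$$
as small as we wish. Put $\Theta_0(s)=Z(k\otimes s)Z^*$. Up to errors that are arbitrarily small, uniformly in $E$, $s$ and $s'$, we then have $\norm{Z(1_m\otimes d)}\le1$ and
$$[a,\Theta_0(s)]=Z([\hat a,k]\otimes s)Z^*,\qquad\Theta_0(s)s'=\sum_pk_{pp}z_psz_p^*z_1s'=ss'.$$
As $k$ is diagonal and positive, a scalar multiple of $\Theta_0$, with scalar slightly less than one, is the required map.
\end{proof}

\begin{lemma}\label{lem:shift}
For $N\ge1$ there are self-adjoint $K_1,\dots,K_N\in C_0((0,1],M_{N+1})$ of norm at most $\pi/2$ such that $U=e^{iK_N}\cdots e^{iK_1}$ has the following property. If $g\in C([0,1])$ varies by at most $\eta$ on intervals of length $1/N$, and
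$$D_g(t)=\diag\bigl(g(t),g(\tfrac1N),g(\tfrac2N),\dots,g(1)\bigr),$$
then $\norm{U(t)D_g(t)U(t)^*-D_g(0)}\le2\eta$ for all $t\in[0,1]$.
\end{lemma}
\begin{proof}
Number the coordinates from $0$ to $N$. Let $e^{iK_j(t)}$ be the rotation in the coordinates $j-1$ and $j$ through the angle $\frac\pi2\min(1,(Nt-j+1)_+)$. Suppose that $j-1\le Nt\le j$. The first $j-1$ rotations move the entry $g(t)$ to position $j-1$ and shift the entries $g(\frac1N),\dots,g(\frac{j-1}N)$ back by one position. The $j$-th rotation acts on a $2\times2$ block that is within $\eta$ of the scalar $g(\frac jN)$, as is the corresponding block of $D_g(0)$. The remaining rotations are trivial.
\end{proof}

\subsection{The inductive step}
Fix a non-empty compact metrizable space $Y$ and put $C=C_0((0,1)\times Y)$. We view $c\in C$ as a function on $[0,1]\times Y$, and write $c(b,y)$ for the functional calculus in the first variable at a positive contraction $b$. A $*$-homomorphism from $C$ to a \Cs-algebra is \emph{diagonal} if it has the form $c\mapsto\sum_lc(b_l,y_l)$, for finitely many points $y_l\in Y$ and pairwise orthogonal positive contractions $b_l$ in that algebra.

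We now produce a diagonal map that absorbs all sufficiently small diagonal maps up to an approximately central unitary. It also absorbs all sufficiently small $*$-homomorphisms, diagonal or not, in the sense of Cuntz comparison.

\begin{proposition}\label{prop:step}
Let $H\subset A$ be large, let $F\subset A$ and $G\subset C$ be finite sets of contractions, and let $\eps>0$. There are a diagonal $*$-homomorphism $\lambda:C\to H$ and a positive contraction $d\in H$ such that $A_d$ is large, $d\lambda(C)=0$, and the following hold.
\begin{enumerate}[\rm(i)]
\item For every diagonal $\lambda':C\to A_d$ there is a unitary $w\in A^+$ such that
$$\norm{[w,a]}<\eps,\qquad\norm{w(\lambda+\lambda')(c)w^*-\lambda(c)}<\eps\qquad(a\in F,\ c\in G).$$
\item For every \Cs-algebra $E\supset A$ and every $*$-homomorphism $\mu:C\to E_d$ there are $x,x'\in E$ of norm at most $2$ such that, for $a\in F$ and $c\in G$, the elements
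\begin{gather*}
[x,a],\qquad x^*xa-a,\qquad(\lambda+\mu)(c)x-x\lambda(c),\\
[x',a],\qquad x'^*x'a-a,\qquad\lambda(c)x'-x'(\lambda+\mu)(c)
\end{gather*}
have norm less than $\eps$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\eta=\eps/4$. By uniform continuity there are $N\geq1$, a finite set $Y_0\subset Y$ and a set-theoretic retraction $y\mapsto\bar y$ of $Y$ onto $Y_0$ such that
$$|c(t,y)-c(t',\bar y)|<\eta\qquad\text{for }c\in G,\ y\in Y,\ |t-t'|\le1/N.$$
Let $I=\{1,\dots,N\}\times Y_0$, and put $m_i=(j/N,y)$ for $i=(j,y)\in I$. Multiplying a partition of unity on $[0,1]\times Y$ by a cut-off function, we find positive $f_i\in C$ such that $f=\sum_{i\in I}f_i\le1$ and
\begin{equation}\label{eq:partition}
\norm{(1-f)^{1/2}c}\le\eta,\qquad\sum_{i\in I}f_i|c-c(m_i)|^2\le\eta^2\qquad(c\in G).
\end{equation}

We make three choices in order. First apply Lemma \ref{lem:average} to $H$, $F$ and a small $\delta>0$, obtaining $g_p$, $\Theta$ and a positive contraction $d_1\in H$. Next apply Lemma \ref{lem:defect}(ii) to $A_{d_1}$ and $I$, obtaining elements $r_i$, and define
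$$\lambda(c)=\sum_{i=(j,y)\in I}c\bigl(\tfrac jN|r_i^*|,y\bigr).$$
Finally apply Lemma \ref{lem:defect}(i) to $A_{r_0}$, the finite set $F\cup\lambda(G)\cup\{(g_pr_i)^*\}_{p,i}$ and a tolerance $\delta'\le\delta$, obtaining $x$ and $d$. We take $\delta'$ so small that
\begin{equation}\label{eq:kill}
\sum_{p}\sum_{i\in I}\norm{x^*g_pr_id}\,\norm{g_p}\le\delta.
\end{equation}

The elements $|r_i^*|$, $i\in I\sqcup\{0\}$, are pairwise orthogonal. So $\lambda$ is diagonal, $\lambda(C)r_0=0$ and $d\lambda(C)=0$. For $E\supset A$ we have $E_d\subset E_{r_0}\subset E_{d_1}$, and
\begin{equation}\label{eq:plateau}
r_i^*r_{i'}b=\delta_{ii'}b,\qquad\lambda(c)r_ib=c(m_i)r_ib\qquad(b\in E_d,\ i,i'\in I\sqcup\{0\}),
\end{equation}
where $c(m_0):=0$.

\smallskip
(i) Write $\lambda'(c)=\sum_lc(b_l,y_l)$. For $y\in Y_0$ let $b_y$ be the sum of those $b_l$ with $\bar y_l=y$, and put $\lambda''(c)=\sum_{y\in Y_0}c(b_y,y)$. Then $\lambda''$ is within $\eta$ of $\lambda'$ on $G$. With the convention $r_{(0,y)}=r_0$, the formula
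$$\iota_y(g\otimes e_{jj'})=r_{(j,y)}\,g(b_y)\,r_{(j',y)}^*$$
defines $*$-homomorphisms $\iota_y:C_0((0,1],M_{N+1})\to A_{d_1}$ with pairwise orthogonal ranges. Using Lemma \ref{lem:shift}, put
$$k_j=\sum_y\iota_y(K_j),\qquad u=e^{ik_N}\cdots e^{ik_1}=1+\sum_y\iota_y(U-1).$$
Fix $c\in G$ and write $D_y=D_{c(\cdot,y)}$. By \eqref{eq:plateau}, $\lambda(c)$ multiplies the range of $\iota_y$ as the constant matrix $D_y(0)$. Moreover $\lambda''(c)=\sum_y\iota_y(D_y-D_y(0))$. Hence
$$u(\lambda+\lambda'')(c)u^*-\lambda(c)=\sum_y\iota_y\bigl(UD_yU^*-D_y(0)\bigr),$$
and this has norm at most $2\eta$.

Put $w=e^{i\Theta(k_N)}\cdots e^{i\Theta(k_1)}$. Then $\norm{[w,a]}\le N\pi\delta/2$ for $a\in F$. For a contraction $s\in A_{d_1}$, differentiating $t\mapsto e^{i(1-t)\Theta(k_j)}e^{itk_j}s$ gives $\norm{(e^{i\Theta(k_j)}-e^{ik_j})s}\le\pi\delta/2$. Thus $\norm{(w-u)s}\le N\pi\delta/2$, and so $\norm{wsw^*-usu^*}\le N\pi\delta$. Altogether
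$$\norm{w(\lambda+\lambda')(c)w^*-\lambda(c)}\le3\eta+N\pi\delta.$$
This proves (i) when $\delta$ is small.

\smallskip
(ii) We write $\approx$ for equality up to an error that tends to $0$ with $\delta$, uniformly in $E$, $\mu$ and the three choices above. The element $x$ has the required properties, since $\mu(c)x=\mu(c)dx\approx0$.

Put $z=\sum_{i\in I}r_i\mu(f_i^{1/2})\in E_{d_1}$. By \eqref{eq:partition} and \eqref{eq:plateau},
\begin{equation}\label{eq:z}
z^*z=\mu(f),\qquad z\lambda(c)=0,\qquad\norm{\lambda(c)z-z\mu(c)}\le\eta\qquad(c\in G).
\end{equation}
Define
$$z'=\Theta(z),\qquad T=(1-z'^*z')^{1/2},\qquad x'=xT+z'.$$
Then $x'\in E$ and $\norm{x'}\le2$. Note that $z'^*=\Theta(z^*)$. Lemma \ref{lem:average} and polynomial approximation of the square root give
$$[z',a]\approx0,\quad[T,a]\approx0,\quad z's\approx zs,\quad sz'\approx sz,\quad Ts\approx(1-z^*z)^{1/2}s$$
for $a\in F$ and contractions $s\in E_{d_1}$. In particular $[x',a]\approx0$ and $T\lambda(c)\approx\lambda(c)\approx\lambda(c)T$. By \eqref{eq:kill} we have $\norm{x^*z'}\le\delta$, and therefore
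$$x'^*x'a\approx Tx^*xTa+z'^*z'a\approx(T^2+z'^*z')a=a.$$
Finally, for $c\in G$,
\begin{align*}
\lambda(c)x'&\approx x\lambda(c)+\lambda(c)z,\\
x'(\lambda+\mu)(c)&\approx x\lambda(c)+x\mu\bigl((1-f)^{1/2}c\bigr)+z\mu(c).
\end{align*}
By \eqref{eq:partition} and \eqref{eq:z} the right-hand sides differ by at most $2\eta$. This proves (ii) when $\delta$ is small.
\end{proof}

\subsection{The construction}

\begin{theorem}\label{thm:construct}
Suppose that $A$ has a central isometry whose defect is faithful on a non-zero quotient of $A$. Let $Y$ be a non-empty compact metrizable space. Then there are a separable \Cs-algebra $B$ and an inverse pair of $*$-homomorphisms $\phi:A\to B$ and $\psi:B\to A$ such that $K_i(A)\oplus K^{1-i}(Y)$ is a direct summand of $K_i(B)$ for $i=0,1$. If $A$ is simple, unital or nuclear, then so is $B$.
\end{theorem}
\begin{proof}
\emph{The algebra $B$.} Let $(a_n)$ and $(c_n)$ be dense sequences in the unit balls of $A$ and $C$. Choose a positive contraction $e_0\in A$ with $A_{e_0}$ large. We define $\lambda_n$ and $e_n$ recursively, writing $\sigma_n=\lambda_1+\dots+\lambda_n$ and $\sigma_0=0$. For $n\ge1$, let $(\lambda_n,e_n)$ be the pair $(\lambda,d)$ that Proposition \ref{prop:step} gives for
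$$H=A_{e_{n-1}},\quad G_n=\{c_1,\dots,c_n\},\quad F_n=\{e_0,a_1,\dots,a_n\}\cup\sigma_{n-1}(G_n),\quad\eps=2^{-n}.$$
Then $e_me_n=e_n$ for $m<n$, and
\begin{equation}\label{eq:supports}
\lambda_m(c)e_n=0\quad(m\le n),\qquad\lambda_m(c)e_n=\lambda_m(c)\quad(m>n).
\end{equation}
In particular the $\lambda_n$ have orthogonal ranges, and each $\sigma_n$ is a $*$-homomorphism.

Let $B$ be the universal \Cs-algebra generated by the ranges of two $*$-homomorphisms $\phi:A\to B$ and $\Lambda:C\to B$, subject to
\begin{equation}\label{eq:relations}
\Lambda(c)(1-\phi(e_n))=\phi(\sigma_n(c))\qquad(c\in C,\ n\ge0).
\end{equation}
It is a quotient of the full free product $A*C$, and hence separable.

\smallskip
\emph{The map $\psi$.} Apply Proposition \ref{prop:step}(i) at stage $n$ with $\lambda'=\lambda_{n+1}$, obtaining a unitary $w_n\in A^+$. For $j\le n$,
$$\norm{w_na_jw_n^*-a_j}<2^{-n},\qquad\norm{w_n\sigma_{n+1}(c_j)w_n^*-\sigma_n(c_j)}<2^{1-n}.$$
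With $W_n=w_1\cdots w_{n-1}$, the limits
$$\alpha(a)=\lim_nW_naW_n^*,\qquad\beta(c)=\lim_nW_n\sigma_n(c)W_n^*$$
therefore exist and define $*$-homomorphisms into $A$. By \eqref{eq:supports}, $\sigma_m(c)(1-e_n)=\sigma_n(c)$ for $m\ge n$. So $(\alpha,\beta)$ satisfies \eqref{eq:relations}, and there is a $*$-homomorphism $\psi:B\to A$ with $\psi\phi=\alpha$ and $\psi\Lambda=\beta$. As $\alpha$ is approximately inner, $\psi\phi\sim\id_A$ and $\phi$ is injective. From now on we regard $A$ as a subalgebra of $B$.

\smallskip
\emph{The equivalence $\phi\psi\sim\id_B$.} Put $\mu_n=\Lambda-\sigma_n$. By \eqref{eq:relations} and its adjoint, $\mu_n(c)=\Lambda(c)e_n=e_n\Lambda(c)$. Moreover $\mu_n(c)(1-e_n)=\sigma_n(c)e_n=0$. Hence $\mu_n$ is a $*$-homomorphism $C\to B_{e_n}$. Apply Proposition \ref{prop:step}(ii) at stage $n$ with $E=B$ and $\mu=\mu_n$, obtaining $x_n,x_n'\in B$.

Let $g$ belong to the self-adjoint generating set $A\cup\Lambda(C)$. Put $g_n=a$ if $g=a\in A$, and $g_n=\sigma_n(c)$ if $g=\Lambda(c)$. In both cases $W_ng_nW_n^*\to\phi\psi(g)$. We have $\Lambda=\sigma_{n-1}+(\lambda_n+\mu_n)$, and $x_n$ and $x_n'$ commute with $\sigma_{n-1}(G_n)$ up to $2^{-n}$. Also $e_0\in F_n$ acts as a unit on $\Lambda(C)$ and on $\sigma_n(C)$. It follows that
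$$gx_n-x_ng_n,\qquad x_n^*x_ng_n-g_n,\qquad g_nx_n'-x_n'g,\qquad x_n'^*x_n'g-g$$
all tend to $0$. For the elements $b=(x_nW_n^*)$ and $b'=(W_nx_n')$ of $B_\infty$, this says
$$gb=b\,\phi\psi(g),\quad b^*b\,\phi\psi(g)=\phi\psi(g),\quad\phi\psi(g)b'=b'g,\quad b'^*b'g=g.$$
Lemma \ref{lem:intertwine} now gives $\phi\psi\precsim\id_B$ and $\id_B\precsim\phi\psi$.

\smallskip
\emph{K-theory.} Choose states $\omega_n$ of $A$ with $\omega_n(e_n)=1$. A weak$^*$ cluster point takes the value $1$ on every $e_n$. So there are a representation $\pi$ of $A$ on an infinite-dimensional Hilbert space $\HH$ and a rank one projection $p$ with $\pi(e_n)p=p$ for all $n$. Consider
$$R=1\otimes B(\HH)+C\otimes K(\HH)\subset C^+\otimes B(\HH).$$
Since $K_*(B(\HH))=0$, the map $c\mapsto c\otimes p$ induces an isomorphism $K_*(C)\cong K_*(R)$. By \eqref{eq:supports}, $p$ is orthogonal to the range of each $\pi\lambda_n$, and the $*$-homomorphisms
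$$a\mapsto1\otimes\pi(a),\qquad c\mapsto1\otimes\sum_{n\ge1}\pi(\lambda_n(c))+c\otimes p$$
satisfy \eqref{eq:relations}. Here the sum converges strongly. They define a $*$-homomorphism $\kappa:B\to R$. Maps that factor through $B(\HH)$ vanish on K-theory, so $\kappa_*\phi_*=0$ and $\kappa_*\Lambda_*$ is an isomorphism. Also $\psi_*\phi_*=\id$. Hence the composition
$$K_*(A)\oplus K_*(C)\xrightarrow{\phi_*+\Lambda_*}K_*(B)\xrightarrow{(\psi_*,\kappa_*)}K_*(A)\oplus K_*(R)$$
is an isomorphism. As $K_i(C)\cong K^{1-i}(Y)$, we obtain the direct summand.

Simplicity passes to $B$ by Lemma \ref{lem:ideals}. A unit of $A$ is a unit of $B$, by \eqref{eq:relations} with $n=0$. Nuclearity passes to $B$ because $\id_B$ is a point-norm limit of uniformly bounded completely positive maps that factor through $A$.
\end{proof}

\begin{corollary}\label{cor:continuum}
Under the hypothesis of Theorem \ref{thm:construct}, there are continuum many separable \Cs-algebras that are strictly $WW$-equivalent to $A$ and have pairwise non-isomorphic $K_0$-groups. Each of them embeds in $A$, and is simple, unital or nuclear if $A$ is.
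\end{corollary}
\begin{proof}
For a set $S$ of primes, let $Y_S$ be the Pontryagin dual of $\ZZ[S^{-1}]$. It is an inverse limit of circles, and $K^1(Y_S)\cong\ZZ[S^{-1}]$. Let $B_S$ be the corresponding algebra. Since $\ZZ[S^{-1}]$ is a direct summand of $K_0(B_S)$, this group has an element that is divisible by all powers of a prime $p$ exactly when $p\in S$. A countable group has such elements for only countably many sets $S$. So continuum many groups occur.
\end{proof}

\section{Examples}

\subsection{Algebras with projections}

\begin{proposition}\label{prop:finite}
The algebra $F(A)$ is finite in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $A\otimes K$ is generated as an ideal by its finite projections.
\item $A$ is simple and not purely infinite, and $A\otimes K$ has a non-zero projection.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $v$ be a central isometry of $A$ with defect $q$, and let $p\in A$ be a projection. Then $vp$ is an isometry in $(pAp)_\infty$ with defect $qp$. So $qp=0$ if $p$ is finite. The elements annihilated by $q$ form an ideal, and applying this to $A\otimes K$ proves (i).

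For (ii) we may pass to a stably isomorphic algebra and assume that $A$ is unital. Suppose that $q\ne0$. By simplicity $qp\neq0$ for every non-zero projection $p\in A$, so all these projections are infinite. Let $h\in A$ be positive and non-zero, and choose $x_1,\dots,x_m\in A$ with $\sum_ix_i^*hx_i=1$. The element $z=h^{1/2}\sum_iv^iqx_i$ satisfies $z^*z=q$. Thus $zz^*$ is a non-zero projection in $(\overline{hAh})_\infty$, and $\overline{hAh}$ contains a non-zero projection. Every non-zero hereditary subalgebra therefore contains an infinite projection. This means that $A$ is purely infinite, contrary to the hypothesis.
\end{proof}

\subsection{Purely infinite \Cs-algebras}
We use two results from \cite{kp}; see also \cite[Section 6.3]{rordam02}. Every separable unital exact \Cs-algebra embeds unitally in $\OO_2$. Every nuclear u.c.p.\ map from a separable unital purely infinite simple \Cs-algebra to itself is a point-norm limit of maps $a\mapsto s_n^*as_n$, with isometries $s_n$.

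\begin{proposition}\label{prop:exact}
If $A$ is exact, simple and purely infinite, then $F(A)$ is infinite.
\end{proposition}
\begin{proof}
We may assume that $A$ is unital. Choose a unital embedding $j:A\to\OO_2$ and an embedding $\iota$ of $\OO_2\otimes\OO_2\cong\OO_2$ into $A$ \cite[Proposition 4.2.3]{rordam02}. Put $\theta(a)=\iota(j(a)\otimes1)$ and $p=\theta(1)$. The second tensor factor provides a non-unitary isometry $t$ of $pAp$ that commutes with $\theta(A)$. For a state $\omega$, the map $a\mapsto\theta(a)+\omega(a)(1-p)$ is nuclear and u.c.p. Take isometries $s_n$ for it as above, and let $s=(s_np)\in A_\infty$. Then $s^*s=p$, and $as=s\theta(a)$ by Lemma \ref{lem:intertwine}. Hence $1-ss^*+sts^*$ is a non-unitary isometry in $A_\infty\cap A'$.
\end{proof}

Exactness cannot be dropped.

\begin{theorem}\label{thm:T}
There is a separable, unital, simple and purely infinite \Cs-algebra $A$ such that $F(A)$ is finite.
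\end{theorem}
\begin{proof}
Let $\Gamma=SL_3(\ZZ)$, and let $p_k$ be the $k$-th prime. The group $\Gamma$ acts doubly transitively on the projective plane over $\mathbb F_{p_k}$. So its representation $\rho_k$ on the space $L_k$ of functions with sum zero is irreducible, of dimension $n_k=p_k^2+p_k$. By Bertrand's postulate, $n_k<n_{k+1}\le4n_k$. Put $L=\bigoplus_kL_k$ and $\rho=\bigoplus_k\rho_k$. Choose an isometry $t$ of $L$ with $tL_k\subset L_{k+1}$ for all $k$, and let $D=C^*(\rho(\Gamma),t,K(L))$.

Let $\pi:D\to B(\HH)$ be the infinite repeat of the identity representation, and let $A$ be the Cuntz--Pimsner algebra of the bimodule $\HH\otimes D$. Since $\pi$ is faithful and its range contains no non-zero compact operator, Kumjian's theorem \cite{kumjian} shows that $A$ is simple and purely infinite. It is generated by a unital copy of $D$ and elements $T_\xi$, $\xi\in\HH$, with $bT_\xi=T_{\pi(b)\xi}$ and $T_\xi^*T_{\xi'}=\langle\xi,\xi'\rangle1$. So $D$ and the sets $T_\xi A$ and $AT_\xi^*$ span a dense subspace of $A$.

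Let $\bar L_k$ be the conjugate space of $L_k$, and write $a$ also for $a\otimes1\in A\otimes B(\bar L_k)$. Let $Q_k\in D\otimes B(\bar L_k)$ be the rank one projection onto $n_k^{-1/2}\sum_i\zeta_i\otimes\bar\zeta_i$, where $(\zeta_i)$ is an orthonormal basis of $L_k$. These projections have three properties.

(a) \emph{If $(a_n)$ is a central sequence in $A$, then $\sup_k\norm{[a_n,Q_k]}\to0$.} By Schur's lemma, $Q_k$ is the projection onto the invariant vectors of $\rho\otimes\bar\rho_k$. Let $M_k$ be the average of $\rho(g)\otimes\bar\rho_k(g)$ over a fixed finite symmetric generating set of $\Gamma$. By property (T), the spectrum of $M_k$ has a gap below $1$ that is independent of $k$, and $Q_k$ is the spectral projection at $1$. The Riesz integral formula gives (a).

(b) \emph{For $a\in A$, the distance from $Q_kaQ_k$ to $\CC Q_k$ tends to $0$.} For $a\in D$ the distance is zero. For a unit vector $\xi$ with vector state $\omega_\xi$, the positive scalar matrix $T_\xi^*Q_kT_\xi=(\omega_\xi\otimes\id)(Q_k)$ has trace at most $1/n_k$. So $\norm{Q_kT_\xi}\to0$, and (b) follows by density.

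(c) \emph{Let $\bar t_k:\bar L_k\to\bar L_{k+1}$ be the conjugate of $t|_{L_k}$. Then $X_k=Q_{k+1}(t\otimes\bar t_k)Q_k$ satisfies $X_k^*X_k\ge\frac14Q_k$.} Indeed, computing one inner product gives $X_k^*X_k=(n_k/n_{k+1})Q_k$.

Now let $(v_n)$ be a central isometry of $A$. We may assume that each $v_n$ is an isometry in $A$. Fix $0<\eps<1/16$. By (a), for all large $n$ the elements $v=v_n$ and $q=1_A-vv^*$ commute up to $\eps$ with $t$ and with every $Q_k$. Fix such an $n$, and put $\alpha_k=\norm{qQ_k}$. Since $\norm{Q_kqQ_k-(Q_kqQ_k)^2}=\norm{(1-Q_k)qQ_k}^2\le\eps^2$, we have $\alpha_k^2-\alpha_k^4\le\eps^2$. Hence
\begin{equation}\label{eq:dichotomy}
\alpha_k\le\tfrac12\quad\text{implies}\quad\alpha_k\le2\eps.
\end{equation}
By (b) there are scalars $z_k$ with $\norm{vQ_k-z_kQ_k}\le\eps+o(1)$ as $k\to\infty$. Then $|z_k|\ge1-\eps-o(1)$, while $qv=0$ gives $|z_k|\alpha_k\le\eps+o(1)$. So $\alpha_k\le2\eps$ for all large $k$. By (c), and by moving $q$ past $Q_k$ and $t\otimes\bar t_k$,
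$$\tfrac12\alpha_k\le\norm{X_kq}\le\alpha_{k+1}+2\eps.$$
Thus $\alpha_{k+1}\le2\eps$ gives $\alpha_k\le8\eps<1/2$, and then $\alpha_k\le2\eps$ by \eqref{eq:dichotomy}. Downward induction yields $\alpha_1\le2\eps$.

We have shown that $q_nQ_1\to0$. The ideal $\{a\in A\mid q_na\to0\}$ therefore contains the matrix entries of $Q_1$, and so equals $A$. Hence $(v_n)$ is not proper.
\end{proof}

\subsection{Tensorially absorbing \Cs-algebras}

\begin{example}\label{ex:W}
The Razak--Jacelon algebra $\mathcal W$ is simple and nuclear, has a faithful tracial state, and has infinite central sequence algebra \cite{nawata}. By Lemma \ref{lem:faithful} and Corollary \ref{cor:continuum}, it is strictly $WW$-equivalent to continuum many simple, nuclear, stably finite \Cs-algebras, no two of which are stably isomorphic.

More generally, let $D$ be simple and separable with $F(D)$ infinite, and take $(v_n)$ as in Lemma \ref{lem:faithful}. If $A\ne0$ has approximate unit $(e_n)$, then $(e_n\otimes v_n)$ is a central isometry of $A\otimes_{\min}D$. Along any free ultrafilter, its defect annihilates no non-zero elementary tensor. Every non-zero ideal of a minimal tensor product contains such a tensor, by Kirchberg's slice lemma \cite[Lemma 4.1.9]{rordam02}. So the defect is faithful, and Corollary \ref{cor:continuum} applies. In particular, no non-zero separable $\mathcal W$-stable or $\OO_\infty$-stable \Cs-algebra is $WW$-rigid.
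\end{example}

\subsection{An extension by the compact operators}

\begin{example}\label{ex:nonsimple}
There is a $WW$-rigid algebra $A$ of type I with $F(A)$ infinite. Take a Hilbert space with orthonormal basis $\zeta_{n,j}$, $1\le j\le n$. Let $T\zeta_{n,j}=\frac jn\zeta_{n,j}$ and $A=C^*(T)+K$. Then $A$ is an essential extension of $C_0((0,1])$ by $K$. Let $v_n\in A^+$ send $\zeta_{n,1}$ to $0$, send $\zeta_{n,j}$ to $\zeta_{n,j-1}$ for $j\ge2$, and fix all other basis vectors. Then $(v_n-1)k\to0$ and $k(v_n-1)\to0$ for $k\in K$, and
$$\norm{[v_n,T]}\le\tfrac1n,\qquad\norm{(1-v_n^*v_n)T}=\tfrac1n,\qquad\norm{(1-v_nv_n^*)T}=1.$$
So $F(A)$ is infinite.

Let $B$ be $WW$-equivalent to $A$, and put $D=C_0((0,1])\otimes K$. The algebras $F(K)$ and $F(D)$ are commutative, hence finite. By Lemma \ref{lem:ideals} and Theorem \ref{thm:lift}, $B\otimes K$ is an essential extension of $D$ by $K$, as is $A\otimes K$. By Voiculescu's theorem, the essential extensions of a separable non-unital nuclear algebra $D$ by $K$ are classified up to unitary equivalence by $\operatorname{Ext}(D)=KK^1(D,\CC)$ \cite[Sections 15.12 and 17.6]{blackadar}. This group vanishes because $D$ is contractible. Hence $A\otimes K\cong B\otimes K$.
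\end{example}

\section{Classification Results}

We first state what holds without simplicity. Nothing is assumed about $B$ other than separability.

\begin{theorem}\label{thm:classification}
Let $A$ and $B$ be separable \Cs-algebras, with $F(A)$ finite.
\begin{enumerate}[\rm(i)]
\item Every invertible element of $WW(A,B)$ is the class of an isomorphism $A\otimes K\to B\otimes K$. In particular, $A$ is $WW$-rigid.
\item If $A$ has stable rank one, or is unital and finite, then every strictly invertible element of $WW(A,B)$ is induced by an isomorphism $A\to B$.
\end{enumerate}
In both cases the isomorphism is unique up to approximate unitary equivalence.
\end{theorem}
\begin{proof}
Part (i) is Theorem \ref{thm:lift} for $A\otimes K$ and $B\otimes K$. In (ii), part (i) shows that $A$ and $B$ are stably isomorphic. So $B$ has stable rank one if $A$ does, and Theorem \ref{thm:lift} applies again. For uniqueness in (ii), note that $\alpha\otimes\id_K\sim\beta\otimes\id_K$ implies $\alpha\sim\beta$, by compressing the witnesses to a corner.
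\end{proof}

If $A$ is unital and finite, then $F(A)$ is finite by Proposition \ref{prop:finite}(i). So part (ii) contains the classification theorem of \cite{btz}. By the same proposition, part (i) applies to every algebra with an approximate unit of finite projections. For simple algebras the hypothesis is also necessary, and this is our main result.

\begin{theorem}\label{thm:main}
For a simple separable \Cs-algebra $A$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $F(A)$ is finite.
\item For every separable $B$, every invertible element of $WW(A,B)$ is the class of an isomorphism $A\otimes K\to B\otimes K$.
\item $A$ is $WW$-rigid.
\item The simple separable \Cs-algebras that are strictly $WW$-equivalent to $A$ have fewer than continuum many $K_0$-groups, up to isomorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{thm:classification} shows that (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (iv). If (i) fails, then Lemma \ref{lem:faithful} and Corollary \ref{cor:continuum} show that (iv) fails.
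\end{proof}

Combining this with Propositions \ref{prop:finite} and \ref{prop:exact} and Theorem \ref{thm:T} gives the following.

\begin{corollary}
Let $A$ be simple and separable, and suppose that $A\otimes K$ has a non-zero projection. If $A$ is not purely infinite, then it is $WW$-rigid. The converse holds when $A$ is exact, and fails in general.
\end{corollary}

We close with the statement of \cite{btz} in its original, unstabilized form. Say that $A$ is \emph{strictly rigid} if every separable \Cs-algebra that is strictly $WW$-equivalent to $A$ is isomorphic to $A$.

\begin{corollary}
Let $A$ be a simple separable \Cs-algebra.
\begin{enumerate}[\rm(i)]
\item If $A$ has stable rank one, then it is strictly rigid if and only if $F(A)$ is finite.
\item If $A$ is unital, then it is strictly rigid if and only if it is finite.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorems \ref{thm:classification} and \ref{thm:main}, it only remains to treat a unital infinite $A$. Being simple, it contains isometries $s_1,s_2,\dots$ with orthogonal ranges. Define $\phi:A\to A\otimes K$ and $\psi:A\otimes K\to A$ by $\phi(a)=a\otimes e_{11}$ and $\psi(a\otimes e_{ij})=s_ias_j^*$. The elements $s_1$ and $\sum_{j\le n}s_j\otimes e_{1j}$, together with their adjoints, witness that $(\phi,\psi)$ is an inverse pair. But $A\otimes K$ is not unital.
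\end{proof}

\end{document}
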